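\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\M}{\overline{M}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sect}[1]{\bigskip\centerline{\bf #1}\medskip}
\begin{document}

\centerline{\bf MOTIVIC QUANTUM COHOMOLOGY OF $\M_{0,S}$:}
\centerline{\bf FROM BOUNDARY CURVES TO ALL CURVE CLASSES}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{ABSTRACT.} Manin and Smirnov calculated the genus zero Gromov--Witten correspondences of $\M_{0,S}$ in the classes of boundary curves. We prove that these, together with the Kontsevich--Manin axioms, determine the correspondences in all curve classes. It suffices to use $\operatorname{rk}\operatorname{Pic}\M_{0,S}$ boundary classes, and this number is optimal. We also express every genus zero correspondence as an explicit finite sum over trees.

\sect{0. Introduction: boundary curves and all curves}

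{\bf 0.1. A summary.} The genus zero motivic quantum cohomology of $W=\M_{0,S}$ is the family of Gromov--Witten correspondences
$$
I_{0,\Sigma}(W,\beta)\in A_*(W^{\Sigma}\times \M_{0,\Sigma}),
\eqno(0.1)
$$
where $|\Sigma|\ge 3$ and $\beta$ is an effective curve class. Manin and Smirnov suggested that all of them can be built from canonical morphisms between moduli spaces of labeled curves ([MaSm], Guess 0.2.1). Their Theorem 4.6 does this when $\beta$ is the class of a boundary curve.

For $|S|\ge 6$ the variety $W$ is not Fano. As they observe in their sec.~5.3, the Reconstruction Theorem of [KoMa] then leaves an infinite list of invariants to be found.

{\bf 0.2. Results of this paper.} Put $n=|S|$ and $\rho=\operatorname{rk}\operatorname{Pic}W=2^{n-1}-\binom n2-1$. Our main result replaces the infinite list by $\rho$ numbers, each equal to $1$.

{\bf 0.2.1. Reconstruction} (Theorem 4.2, Corollary 4.3). {\it There is an explicit set of $\rho$ boundary classes with the following property. A system of classes indexed by effective $\beta$ which satisfies the axioms of [KoMa], and has the values found in [MaSm] on this set, is the Gromov--Witten system of $W$, for all $\beta$. In genus zero this is an equality of Chow correspondences, and in higher genus an equality in cohomology. No set of fewer than $\rho$ classes has this property.}

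The proof needs no description of the Mori cone, which according to the recent preprint [F] is not generated by boundary classes in general.

{\bf 0.2.2. A closed formula} (Theorem 5.4). {\it For all $S$, $\Sigma$, $\beta$, the correspondence (0.1) is an explicit finite sum of direct images of monomials in $\psi$--classes under forgetful and gluing morphisms.}

This establishes one precise form of the guess of [MaSm].

{\bf 0.3. Earlier work.} Fontanari [Fo] presented the small quantum ring for $n=5$ and outlined an approach to $n=6$. For blow--ups of projective spaces at points, reconstruction from associativity is due to G\"ottsche--Pandharipande [GoPa] and Gathmann [Ga].

Iritani's decomposition theorem [Ir2] expresses the quantum cohomology of a blow--up through those of the base and the center; see also [HYZZ]. With Keel's construction [Ke], it gives an algorithm for $W$ and proves generic semisimplicity. It concerns the geometric solution of the associativity equations. We use it to prove that there is no other solution.

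For 0.2.2 we follow the method of Ranganathan and Usatine [RaUs]. They studied maximal wonderful models by means of the bundle of [BEST], which goes back to [Kap]. The space $W$ is a minimal wonderful model, and what we add is a suitable ambient toric variety.

\sect{1. Boundary classes and quantum structures}

{\bf 1.1. Notation.} Our varieties $Y$ are smooth and projective over $\C$. Their rational Chow rings coincide with their cohomology and are generated by divisors. We write $H(Y)=\oplus H^k(Y)$ for complex cohomology {\it graded by codimension}, and call elements of $H^1(Y)$ divisors. The lattice of curve classes is $N(Y)$, the monoid of effective classes is $NE(Y)$, and $D\beta$ is the intersection number. A {\it summand} of $\beta$ means a summand in $NE(Y)$. Pullback symbols are usually omitted.

{\bf 1.2. Boundary classes.} Let $D_K\subset \M_{0,S}$ be the boundary divisor of the partition $(K,S\setminus K)$. A partition $\Pi$ of $S$ into four parts determines a {\it boundary class} $\gamma$, with
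$$
D_K\gamma=\begin{cases}1&\text{if $K$ is a union of two parts,}\\ -1&\text{if $K$ or $S\setminus K$ is a part,}\\ 0&\text{otherwise.}\end{cases}
\eqno(1.1)
$$
Let $M_\gamma$ be the intersection of the $D_K$ with $D_K\gamma=-1$, and $\nu$ its codimension. By [MaSm], 3.3--3.5 and 4.4.2, the class $\gamma$ is indecomposable, $c_1\gamma=2-\nu$, and the curves of class $\gamma$ are the fibers of a ruling of $M_\gamma$.

Four labels define a {\it cross--ratio divisor} $\xi$, the pullback of a point of $\M_{0,4}$. We have $\xi^2=0$, and $\xi D_K=0$ if exactly two of the labels lie in $K$. Also $\xi\gamma=1$ if the labels lie in four different parts, and $\xi\gamma=0$ otherwise.

A {\it moduli product} $B$ is a finite product of spaces $\M_{0,S}$. Its boundary divisors and boundary classes are those of the factors. For a closed stratum $M\subset B$, Keel's presentation [Ke] shows that $H(B)\to H(M)$ is surjective, with kernel generated by
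$$
\text{the boundary divisors disjoint from some boundary divisor containing $M$.}
\eqno(1.2)
$$
By Poincar\'e duality, the classes killed by all divisors (1.2) form the ideal $[M]H(B)$.

{\bf 1.3. Definition.} {\it A quantum structure on $Y$ is a family of operators $A_\beta\in\operatorname{End}H(Y)$, $\beta\in NE(Y)\setminus 0$, such that $A_\beta$ has degree $1-c_1\beta$, $A_\beta(1)=0$, and the operators
$$
D*=D+\sum_\beta (D\beta)\,q^\beta A_\beta,\qquad D\in H^1(Y),
$$
commute.}

Explicitly, commutativity means
$$
(D\beta)[A_\beta,D']-(D'\beta)[A_\beta,D]+\sum_{\beta'+\beta''=\beta}(D\beta')(D'\beta'')[A_{\beta'},A_{\beta''}]=0.
\eqno(1.3)
$$
The two--point Gromov--Witten invariants define a quantum structure $A^{GW}$. Any quantum structure can be {\it rescaled} to $\chi(\beta)A_\beta$ by a character $\chi:N(Y)\to\C^*$. An {\it error} of $A$ is a class $\beta$ with $A_\beta\ne A_\beta^{GW}$.

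{\bf 1.4. Cocycles.} A {\it $\beta$--cocycle} is an operator $\delta$ of degree $1-c_1\beta$ which kills $1$ and commutes with all divisors orthogonal to $\beta$. If no proper summand of $\beta$ is an error of $A$, then $A_\beta-A^{GW}_\beta$ is a $\beta$--cocycle, by (1.3).

For a cocycle we have $\delta(D)=(D\beta)\zeta$ with a single class $\zeta\in H^{2-c_1\beta}(Y)$. Call $\beta$ {\it flexible} if it admits a cocycle with $\zeta\neq0$.

{\bf 1.4.1. Lemma.} {\it Let $\delta$ be a $\beta$--cocycle, and let $D,D'$ be divisors with $DD'=0$ and $D\beta\ne0$.

(i) If $D'\beta=0$, then $D'\zeta=0$.

(ii) If $D'\beta\neq0$ and $\zeta=0$, then $\delta=0$.}

{\bf Proof.} (i) We have $0=\delta(D'D)=(D\beta)D'\zeta$.

(ii) Let $H'$ be the subalgebra generated by the divisors orthogonal to $\beta$. The relation gives $D^2\in H'D$, so $H(Y)=H'+H'D$. The operator $\delta$ is $H'$--linear and kills $1$ and $D$.

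{\bf 1.5. The numbers $n_\gamma$.} Let $A$ be a quantum structure on a moduli product and $\gamma$ a boundary class. Since $\gamma$ is indecomposable, $A_\gamma$ is a cocycle. Its class $\zeta$ has degree $\nu$ and is killed by the divisors (1.2) for $M_\gamma$. Hence
$$
A_\gamma(D)=n_\gamma\,(D\gamma)\,[M_\gamma],\qquad n_\gamma\in\C .
$$
This number determines $A_\gamma$, by Lemma 1.4.1 (ii) applied to $\xi^2=0$. For $A^{GW}$, the calculation of [MaSm] gives $n_\gamma=1$.

\sect{2. Blowing down quantum structures}

In this section we attach to an arbitrary quantum structure on a blow--up quantum structures on the base and on the center, and compare their errors.

{\bf 2.1. Setup.} Let $\varphi:\widetilde X\to X$ be one of the following morphisms.

(a) The blow--up of a smooth connected subvariety $\iota:Y_2\to X$ of codimension two which admits a retraction $X\to Y_2$. The exceptional divisor is $E$.

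(b) The projection $X\times\PP^1\to X$. Here we put $Y_2=X$, $\iota=id$, and denote by $h$ the point class of $\PP^1$.

In both cases put $Y_1=X$, and let $e$ be the class of a one--dimensional fiber. We write $N(\widetilde X)=N(X)\oplus\mathbf Z e$, with $N(X)$ orthogonal to $E$, resp.\ $h$. Put $t=q^e$ in case (a) and $t=q^{e/2}$ in case (b).

We use homogeneous elements of $R=\C[z]((t^{-1}))[[NE(X)]]$, where $\deg z=1$ and $\deg q^\beta=c_1(\widetilde X)\beta$, so that $\deg t=1$. The monomial $q^{\bar\beta}t^k$, $\bar\beta\in NE(X)$, is said to have {\it order} $\bar\beta$. For $D\in H^1(\widetilde X)$ put $\partial_Dq^\beta=(D\beta)q^\beta$. A quantum structure $A$ on $\widetilde X$ gives commuting operators $\nabla^A_D=z\partial_D+D*$.

Embed $N(Y_i)$ into $N(\widetilde X)$ as $N(X)$, except for the center in case (a), where we use $\beta\mapsto\iota_*\beta-(c_1(\mathcal N_{Y_2/X})\beta)e$. The dual surjections $\phi_i:H^1(\widetilde X)\to H^1(Y_i)$ preserve $c_1$.

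{\bf 2.2. Theorem} (Iritani). {\it There is an $R$--linear isomorphism
$$
\Psi:\ H(\widetilde X)\otimes R\to (H(Y_1)\oplus H(Y_2))\otimes R
$$
with homogeneous components which transforms $\nabla^{GW}_D$ into the direct sum of the operators
$$
(De)(a_it+b_iz)+z\partial_D+(\phi_i(D)+\partial_D\tau_i)\star_{\theta_i+\tau_i},\qquad i=1,2.
\eqno(2.1)
$$
Here $\star$ is the big quantum product of $Y_i$, the $a_i,b_i$ are constants, $a_1\ne a_2$, and $\theta_i\in H^1(Y_i)$. The element $\tau_i\in H(Y_i)\otimes R$ has degree one and does not involve $z$; its order zero part contains only negative powers of $t$. In case (a), $a_1=0$ and $a_2=-1$.}

Case (a) is [Ir2], Theorems 1.1 and 5.18, in codimension two and at $\tilde\tau=0$. Case (b) follows from the product formula [Beh], with $\theta_i=\tau_i=0$. Indeed, starting from the basis $1\pm h/t$, one formally diagonalizes the connection of $\PP^1$ to $z\partial_h\pm t-z/4$.

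{\bf 2.3. Normalization.} The following is a version of the generalized mirror transformation of [CoGi], [Ir1], [Giv].

Fix $i$ and omit it from the notation. Take an ample divisor $\omega$ on $X$ and a large constant $c$. Let $\mathcal P$ be the monoid of exponents of the monomials $q^{\bar\beta}t^k$ with $k\le c\,\omega\bar\beta$. The linear form $(c+1)\omega\bar\beta-k$ is positive and proper on $\mathcal P\setminus0$, so we can use induction over $\mathcal P$. Put
$$
\widehat D=z\partial_D+\phi(D),\qquad \mathcal H_+=H(Y)[z][[\mathcal P]]\ \subset\ H(Y)[z,z^{-1}][[\mathcal P]].
$$
Let $\mathcal D$ be the algebra of series $\sum_{\alpha\in\mathcal P}q^\alpha F_\alpha$, where each $F_\alpha$ is a polynomial in $z$ and the $\widehat D$. Notice that $[\mathcal D,\mathcal D]\subset z\mathcal D$.

A {\it block} is a commuting family of operators of degree one, linear in $D$, of the form
$$
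\nabla_D=\widehat D+\sum_{\alpha\in\mathcal P\setminus 0}q^\alpha B_{D,\alpha},\qquad B_{D,\alpha}\in\operatorname{End}H(Y)[z].
$$
We associate with a block a quantum structure on $Y$.

There is a unique $L=1+\sum_{\alpha\neq0}q^\alpha L_\alpha(z^{\pm1})$ with $\widehat DL=L\nabla_D$. One solves this equation for one $D$ positive on $\mathcal P\setminus 0$ by inverting $z(D\alpha)+\operatorname{ad}\phi(D)$, and commutativity gives it for all $D$. Since $H(Y)$ is generated by divisors, $L\mathcal H_+=\mathcal D\,L(1)$.

Fix homogeneous polynomials $F_1,F_2,\dots$ in the $\widehat D$ whose values on $1$ form a basis of $H(Y)$. By induction over $\mathcal P$, there is a unique $\Theta=\sum_{\alpha\ne0}\sum_l q^\alpha c_{\alpha,l}(z)F_l$, with $c_{\alpha,l}\in\C[z]$, such that
$$
e^{\Theta/z}L(1)=1+O(z^{-2}).
$$
Conjugation by $e^{\Theta/z}$ preserves $\mathcal D$, so $e^{\Theta/z}L\mathcal H_+$ is a $\mathcal D$--module. Discarding negative powers of $z$ maps it isomorphically onto $\mathcal H_+$. Hence
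$$
e^{\Theta/z}L\mathcal H_+=L'\mathcal H_+,\qquad L'=1+z^{-1}\mathbf A+O(z^{-2}),\qquad \mathbf A(1)=0,
\eqno(2.2)
$$
for a unique matrix $L'$. Comparing nonnegative parts, we get $\widehat DL'=L'(\widehat D+\partial_D\mathbf A)$. So the operators $\phi(D)+\partial_D\mathbf A$ commute, and they determine $L'$.

If $\phi(D)=0$, then $\partial_D\mathbf A$ commutes with these operators and kills their cyclic vector $1$, so it vanishes. Thus each exponent occurring in $\mathbf A$ comes from some $\beta\in N(Y)\otimes\C$. The image of $\beta$ in $X$ is effective, and the retraction shows that $\beta\in NE(Y)$. All steps respect the grading. Writing $\mathbf A=\sum e^{\theta\beta}q^\beta A'_\beta$, we obtain a quantum structure $A'$ on $Y$, the {\it normalization} of the block.

{\bf 2.3.1. Lemma.} {\it The operators (2.1), without their scalar first term, form a block whose normalization is $A^{GW}$.}

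{\bf Proof.} By homogeneity all exponents lie in $\mathcal P$ for large $c$. Here $L=L(\tau)$ is the usual descendant fundamental solution of $Y$, with Novikov variables $e^{\theta\beta}q^\beta$. It satisfies $L(\tau)=1+O(z^{-1})$, $L(\tau)1=1+\tau/z+O(z^{-2})$, and $z\,dL=L\circ(d\tau\,\star)$.

Let $\Theta(\nabla^\tau)$ be the result of substituting the block with parameter $\tau$ for the $\widehat D$ in $\Theta$. The equation
$$
\dot\tau\star v+z\dot v=\Theta(\nabla^{\tau(s)})\,v,\qquad \tau(0)=\tau,\quad v(0)=1,
$$
determines $\tau(s)$ and $v(s)\in\mathcal H_+$ by induction over $\mathcal P$, with coefficients polynomial in $s$. Then $L(\tau(s))v(s)=e^{s\Theta/z}L(\tau)1$. At $s=1$ this is $1+O(z^{-2})$, which forces $v(1)=1$ and $\tau(1)=0$. Therefore $L'=L(0)$, whose $z^{-1}$ coefficient consists of the two--point invariants.

{\bf 2.4. Descent.} Let $A$ be a quantum structure on $\widetilde X$ such that no multiple of $e$ is an error. In order zero, $\Psi\nabla^A\Psi^{-1}$ is then the direct sum (2.1).

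Choose $D$ with $De\ne0$. On off--diagonal matrices, the commutator with the order zero part of this operator is $\pm(De)(a_1-a_2)t$ plus terms which do not raise the power of $t$. It is therefore invertible. Order by order, we find a unique $G=1+(\text{off--diagonal terms of nonzero order})$, homogeneous and defined over $R$, such that $G^{-1}\Psi\nabla_D^A\Psi^{-1}G$ is block diagonal. The operators for other divisors become block diagonal too: an off--diagonal term of minimal order would lie in the kernel of the same commutator.

Removing the scalar terms of (2.1), we get two blocks. Denote their normalizations by $A^1$, $A^2$. These are quantum structures on $Y_1$, $Y_2$.

We say that a class on $\widetilde X$ or $Y_i$ lies {\it over} its image in $N(X)$.

{\bf 2.5. Proposition.} {\it Let $0\neq\bar\beta\in NE(X)$, and assume that $A$ has no errors over the proper summands of $\bar\beta$, including $0$. Put
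$$
\Delta=\sum_{\varphi_*\beta=\bar\beta}q^\beta(A_\beta-A_\beta^{GW}).
$$

(i) $\Delta=0$ if and only if neither $A^1$ nor $A^2$ has an error over $\bar\beta$.

(ii) In case (a), assume that $\bar\beta$ is not an error of $A^1$. Let $\xi\in H^1(X)$ satisfy $\xi\bar\beta=1$, $\xi^2=0$. If $\xi\Delta(\xi)=q^\beta y$ for a single $\beta$ and some $y\in H(\widetilde X)$, then $y=0$.}

{\bf Proof.} The sum $\Delta$ is finite by effectivity and the degree condition. We work modulo monomials whose order is not a summand of $\bar\beta$. The constructions of 2.3 and 2.4 commute with such truncations. With Lemma 2.3.1, this proves ``only if'' in (i). It also shows that all objects built from $A$ and from $A^{GW}$ differ only in order $\bar\beta$.

Take $\xi\in H^1(X)$ with $\xi\bar\beta=1$, and put
$$
\Xi=(z+\operatorname{ad}\xi)^{-1}\Delta=z^{-1}\Delta-z^{-2}[\xi,\Delta]+z^{-3}[\xi,[\xi,\Delta]]-\cdots .
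$$
Then $\nabla^A_\xi=(1+\Xi)^{-1}\nabla_\xi^{GW}(1+\Xi)$, and $\Xi$ is the only matrix of order $\bar\beta$ with this property. Let $L_i$, $L_i^A$ be the solutions of 2.3 for the blocks of $A^{GW}$ and of $A$. The matrix $L_i^{-1}L_i^A$ conjugates the former block into the latter. By uniqueness,
$$
\Psi\,\Xi\,\Psi^{-1}+(G-1)=\oplus_i\,(L_i^{-1}L_i^A-1).
\eqno(2.3)
$$

Suppose that $A^i$ has no error over $\bar\beta$. We claim that the $i$--th summand in (2.3) has at most a simple pole at $z=0$. Indeed, by (2.2) we have $e^{\Theta/z}L_i\mathcal H_+=e^{\Theta^A/z}L_i^A\mathcal H_+$, where $\Theta^A-\Theta$ has order $\bar\beta$. Moreover,
$$
e^{-\Theta^A/z}e^{\Theta/z}=1-\frac1z\int_0^1e^{-s\Theta/z}(\Theta^A-\Theta)e^{s\Theta/z}\,ds\ \in\ 1+z^{-1}\mathcal D .
$$
Hence $zL_i^A\mathcal H_+\subset L_i\mathcal H_+$, as claimed.

(i) If this holds for both $i$, then $\Xi$ has at most a simple pole, since $G$ and $\Psi^{\pm1}$ have no poles. So $[\xi,\Delta]=0$. If $\Delta\ne0$, its lowest nonzero coefficient in $t$ is a cocycle commuting with $\xi$. It then commutes with all of $H(\widetilde X)$ and kills $1$, a contradiction.

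(ii) Now the highest polar term of $\Xi$ is $-2z^{-3}\xi\Delta\xi$. By (2.3), the image of $\xi\Delta\xi$ is sent into the second summand by the order zero part of $\Psi|_{z=0}$. By (2.1), $y$ is then killed by a power of $(E*)_0-t$, where the subscript denotes the order zero part.

Let $\operatorname{pr}=\varphi^*\varphi_*$ be the projector of $H(\widetilde X)=H(X)\oplus E\,H(X)$ onto $H(X)$. Curves of class $e$ are the fibers of $E\to Y_2$, and they are unobstructed, so $A^{GW}_e=\operatorname{pr}-1$. For $d\ge2$ we have $A_{de}^{GW}=0$, because the virtual dimension exceeds $\dim E\times_{Y_2}E$. Thus $(E-t\operatorname{pr})^my=0$ for some $m\geq2$.

The coefficient of $t^m$ gives $y=Eb$ with $b\in H(X)$. The coefficient of $t^{m-1}$ gives $0=\varphi_*(E^2b)=-\iota_*\iota^*b$. The retraction makes $\iota_*$ injective, so $\iota^*b=0$ and $y=0$.

\sect{3. Curve classes in Keel's tower}

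{\bf 3.1. Preparation: geometry.} Let $M'$ be a moduli product, $|S|\ge3$, and
$$
B=\M_{0,S}\times M',\qquad C=\M_{0,S\sqcup\{x\}}\times M'.
$$
Fix three elements of $S$. Call a nonempty $K\subset S$ {\it admissible} if it contains at most one of them. List the admissible sets with at least two elements as $J_1,\dots,J_r$, in order of non--increasing cardinality, and put $\mathcal J_i=\{J_1,\dots,J_i\}$. Keel [Ke] factors the forgetful map as
$$
C=X_r\to\dots\to X_1\to X_0=B\times\PP^1\to X_{-1}=B .
$$
The coordinate on $\PP^1$ is the cross--ratio of $x$ and the three fixed labels. Each $\pi:X_i\to B$, $i\ge0$, has sections $\sigma_j$, $j\in S$. For $i\ge1$, $X_i$ is the blow--up of $X_{i-1}$ along $\sigma_j(D_{J_i})$, for any $j\in J_i$. This center is a moduli product, and forgetful maps retract $B$, hence $X_{i-1}$, onto it. So each step is as in 2.1.

For admissible $K$ let $E_K=D_{K\cup\{x\}}\subset C$. For $K\in\mathcal J_i$ this is the pullback of an exceptional divisor. From now on $D_K$ denotes a divisor of $B$, so that $D_K-E_K$ is the boundary divisor of $C$ with side $K$. As an $H(B)$--module,
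$$
H(X_i)=H(B)\oplus H(B)h\oplus\bigoplus_{K\in\mathcal J_i}H(D_K)E_K .
\eqno(3.1)
$$
The center indexed by $K$ lies in $\sigma_j$ exactly when $j\in K$. Hence the class of $\sigma_j\subset X_i$, pulled back to $C$, is
$$
\sigma_j=\sum_{K\ni j,\ K\notin\mathcal J_i}E_K\ \equiv\ h-\sum_{K\ni j,\ K\in\mathcal J_i}E_K\pmod{H^1(B)},
\eqno(3.2)
$$
with $K$ admissible. Incompatible boundary divisors of $C$ are disjoint. For $K,K'\in\mathcal J_i$ this gives the following relations on $X_i$:
$$
\begin{gathered}
E_K\sigma_j=0\quad (j\notin K),\qquad (D_K-E_K)\sigma_j=0\quad (j\in K),\\
(D_K-E_K)E_{K'}=0\quad (K'\subsetneq K).
\end{gathered}
\eqno(3.3)
$$

{\bf 3.2. Preparation: combinatorics.} For $\beta\in N(C)$, let $\beta_i$ be its image in $N(X_i)$. Classes on $X_i$ with a given image in $B$ have coordinates
$$
(h\beta,\,-E_{J_1}\beta,\,\dots,\,-E_{J_i}\beta),
$$
and we order them lexicographically. The effective ones are well ordered, since each coordinate is bounded below once the preceding ones are fixed.

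Classes with image $0$ in $B$ are {\it vertical}. They have the coordinate basis $f,e_{J_1},\dots,e_{J_i}$, and the nonzero effective ones are positive. We put $e_K=0$ if $|K|=1$. Finally, on $X_i$ put
$$
s(\beta)=(c_1(X_i)-c_1(B))\beta=\Big(2h-\sum_{K\in\mathcal J_i}E_K\Big)\beta .
$$

The boundary classes of $C$ are of two kinds.

{\it Vertical classes} correspond to partitions $(\{x\},P_1,P_2,P_3)$. By (1.1), such a class is $f-e_{P_1}-e_{P_2}-e_{P_3}$ if all $P_l$ are admissible, and $e_{P_1\cup P_2}-e_{P_1}-e_{P_2}$ if $P_3$ is not. The smallest ones with leading terms $f$ and $e_K$ are
$$
\epsilon_0=f-e_{J_1},\qquad \epsilon_K=e_K-e_{K'}\quad (K\in\mathcal J_r).
\eqno(3.4)
$$
Here $K'$ is the first proper subset of $K$ in our list. The second term is omitted if $J_1$, resp.\ $K'$, does not exist.

{\it Lifts} of a boundary class $\gamma$ of $B$ are the classes $\sigma_{j*}\gamma$. If $\gamma$ comes from $M'$, there is one lift, and all its coordinates vanish. Otherwise there are four lifts $\gamma_P$, obtained by adding $x$ to a part $P$ of the partition $\Pi$ of $\gamma$. Denote the smallest lift by $\widehat\gamma$. By (1.1),
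$$
E_K\gamma_P=-1,\ 1,\ -1\quad\text{if $K\supseteq P$ is a union of one, two, three parts,}
\eqno(3.5)
$$
and $E_K\gamma_P=0$ for all other admissible $K$.

{\bf 3.2.1. Lemma.} {\it A vertical effective class of $C$ is a sum of vertical boundary classes. An effective class over $\gamma$ is the sum of a lift of $\gamma$ and a vertical effective class.}

{\bf Proof.} A component of a fiber specializes to a union of components of the fiber over a zero--dimensional stratum, and these are boundary curves.

A curve of class $\gamma$ is a fiber of the ruling of $M_\gamma$. Its preimage in $C$ is a union of copies of $\PP^1\times\PP^1$ and at most one copy of $\M_{0,5}$. Effective classes on these surfaces are sums of rulings, resp.\ of the ten lines. Each of these is vertical or represents a lift.

{\bf 3.2.2. Remark.} If $\beta\ne0$ is vertical or lies over $\gamma$, then every nonzero $\beta$--cocycle on $X_i$ has $\zeta\neq0$. This follows from Lemma 1.4.1 (ii). Over $\gamma$, use $\xi^2=0$ for a cross--ratio divisor with $\xi\gamma=1$. For vertical $\beta$, use $h^2=0$ or $(D_K-E_K)\sigma_j=0$, pulled back from the first stage at which the image of $\beta$ is nonzero.

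{\bf 3.3. Proposition.} {\it Let $\beta\neq0$ be a vertical effective class of $C$ such that all nonzero $\beta_i$ are flexible. Then $\beta$ is one of the classes (3.4).}

{\bf Proof.} First, a flexible vertical class $\alpha$ on $X_i$, $i\ge1$, has $c_1\alpha\le1$. Otherwise $\zeta$ would be a nonzero constant. But Lemma 1.4.1 (i) gives a nonzero divisor killing $\zeta$. If some $E_K\alpha\ne0$, take a boundary divisor of $B$ disjoint from $D_K$. If all $E_K\alpha$ vanish, then $\sigma_j\alpha=h\alpha\neq0$, and we take $D_K-E_K$.

On $X_0$, the class $df$ can be flexible only for $d=1$. So the leading term of $\beta$ is $f$ or $e_K$, with coefficient one. Let $\epsilon$ be the class (3.4) with this leading term. By Lemma 3.2.1, $\beta\ge\epsilon$.

Suppose that $\beta\neq\epsilon$. At some later stage $i$, the class $\beta_i$ is the image of $\epsilon$ plus $ke_J$, where $J=J_i$ and $k\ge1$. The bound $c_1\beta_i\le1$ leaves only the possibility
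$$
\beta_i=e_K-e_{K'}+e_J,\qquad K'\in\mathcal J_i .
$$
In particular $|S|\ge5$, and $\zeta$ is a divisor.

Since $E_K\beta_i\ne0$, the class $\zeta$ is killed by the divisors (1.2) for $D_K$. Distinct boundary divisors of $\M_{0,S}$ are not proportional, so (3.1) gives $\zeta\in\C D_K+\C E_K$. If $J\ne K'$, the same argument gives $\zeta\in\C D_{K'}+\C E_{K'}$, and hence $\zeta=0$.

If $J=K'$, then $\beta_i=e_K$. We have $(D_K-E_K)\beta_i=1$ and $\sigma_j\beta_i=1$ for $j\in K'$. By (3.3) and Lemma 1.4.1 (i), both $E_{K'}$ and $D_{K'}-E_{K'}$ kill $\zeta$. So $D_{K'}\zeta=0$. Since $D_KD_{K'}\ne0$, (3.1) again gives $\zeta=0$. This contradicts flexibility.

\smallskip

In the rest of this section $\gamma$ is a boundary class of $B$, $\nu=\operatorname{codim}M_\gamma$, and $\xi$ is a cross--ratio divisor on $B$ with $\xi\gamma=1$. For $\beta\in N(X_i)$ over $\gamma$ we have
$$
2-c_1\beta=\nu-s(\beta).
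\eqno(3.6)
$$

{\bf 3.4. Lemma.} {\it Let $\delta$ be a homogeneous operator on $H(X_i)$ which kills $1$ and commutes with the divisors of $B$ orthogonal to $\gamma$. Assume that $\zeta=\delta(\xi)\ne0$. Then $\deg\zeta\ge\nu$. In the case of equality, $\xi\zeta\neq0$ and
$$
\pi_*(D\zeta)=u(D)[M_\gamma],
$$
where $u$ is a nonzero linear form on $H^1(X_i)$ vanishing on $H^1(B)$.}

{\bf Proof.} As in Lemma 1.4.1 (i), $\zeta$ is killed by the divisors (1.2) for $M_\gamma$. So $\pi_*(a\zeta)\in[M_\gamma]H(B)$ for all $a\in H(X_i)$. By (3.1) and Poincar\'e duality, this class is nonzero for $a=1$ or for some divisor $a$. Hence $\deg\zeta\ge\nu$. If equality holds, then $\pi_*\zeta=0$, and the assertions about $u$ follow. Finally, $\pi_*(D\xi\zeta)=u(D)\,\xi[M_\gamma]$, and $\xi[M_\gamma]\ne0$.

{\bf 3.5. Proposition.} {\it Let $\widetilde\gamma$ be a lift of $\gamma$, let $i\ge0$, and let $e$ be the fiber class of $X_i\to X_{i-1}$. For $k\ge1$, the class $\beta=\widetilde\gamma_i+ke$ is not flexible on $X_i$.}

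{\bf Proof.} Suppose that it is. By (3.6) and Lemma 3.4, $s(\beta)\le0$. This excludes the case when $\gamma$ comes from $M'$, so let $\widetilde\gamma=\gamma_P$.

By adjunction, $s(\widetilde\gamma_i)=\sigma_j\widetilde\gamma_i$ for $j\in P$. By (3.2), this is the sum of the numbers (3.5) over the set $\mathcal K$ of admissible unions of parts $K\supseteq P$ with $K\notin\mathcal J_i$. The set $\mathcal K$ is closed under passing to smaller unions containing $P$, and it contains at most one union of three parts. Hence the sum is $-1$ if $\mathcal K=\{P\}$, and is nonnegative otherwise. We conclude that
$$
i\ge1,\qquad k=1,\qquad s(\beta)=0,\qquad \mathcal K=\{P\}.
$$
Put $J=J_i$. By (3.2), $\sigma_j\beta=1$ for $j\in J\setminus P$, and $\sigma_j\beta=-1$ for $j\in P\setminus J$. Since $P$ is admissible and $P\notin\mathcal J_i$, we have $J\not\subseteq P$.

The form $u$ of Lemma 3.4 has the following three properties.

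(A) {\it If $DD'=0$, then $(D\beta)u(D')+(D'\beta)u(D)=0$.} Write $D=p+d\xi$ and $D'=p'+d'\xi$ with $p,p'$ orthogonal to $\beta$. Then $0=\delta(DD')=(dp'+d'p)\zeta$. Apply $\pi_*$.

(B) {\it If $\sigma_j\beta\neq0$, then $u(\sigma_j)\neq0$.} Otherwise (A) and (3.3) give $u(E_K)=0$ for all $K\in\mathcal J_i$, and $u=0$ by (3.2).

(C) {\it If $u(E_J)\ne0$, then $J$ or $S\setminus J$ is a part of $\Pi$.} Suppose that neither is. We choose four labels, exactly two of them in $J$. If both $J$ and $S\setminus J$ meet at least two parts, we can take one label from each part. Otherwise one of these two sets is properly contained in a part. We then take two labels in this set, one in the rest of that part, and one outside that part. In both cases the cross--ratio is not constant on $M_\gamma$. Its divisor $\xi'$ satisfies $\xi'E_J=0$ and $\xi'[M_\gamma]\neq0$, so $u(E_J)=0$.

Now take $j\in J\setminus P$. Applying (A) to $(D_J-E_J)\sigma_j=0$, we get
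$$
\big(1+(D_J-E_J)\gamma_P\big)\,u(\sigma_j)=u(E_J).
$$
By (1.1), the first factor vanishes exactly when $J$ is a part of $\Pi$. Here we use that $J\ne P$ and that $S\setminus P$ is not admissible.

If $J$ is a part, then $u(E_J)=0$ and $E_J\beta=-1$. For $l\in P$, property (A) applied to $E_J\sigma_l=0$ gives $u(\sigma_l)=0$. This contradicts (B).

If $J$ is not a part, then $u(E_J)\neq0$ by (B). By (C), $J$ is a union of three parts, one of which is $P$. The union of $P$ with another of them comes after $J$ in the list, so it belongs to $\mathcal K$. This contradicts $\mathcal K=\{P\}$.

{\bf 3.6. Lemma.} {\it Let $\beta\in NE(C)$ lie over $\gamma$, and let $i\geq1$. If $\beta_{i-1}$ is the class of an effective curve in the center of $X_i\to X_{i-1}$, then $s(\beta_i)\ge0$.}

{\bf Proof.} Put $J=J_i$ and take $j\in J$. Then $\beta_{i-1}=(\sigma_{j*}\gamma)_{i-1}$. It suffices to find a lift $\gamma'$ with
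$$
\gamma'_{i-1}=\beta_{i-1},\qquad \beta\ge\gamma',\qquad s(\gamma'_i)=0 .
$$
If $\gamma$ comes from $M'$, its unique lift will do. Otherwise $J$ or $S\setminus J$ lies in a part $P$. If not, the first choice in (C) would give a cross--ratio divisor vanishing on $D_J$ and of degree one on $\gamma$.

Take $\gamma'=\gamma_P$. Either $P$ is not admissible or $P\in\mathcal J_i$. So the set $\mathcal K$ of 3.5 is empty, and $s(\gamma'_i)=0$.

Suppose that $P$ is not admissible. All coordinates of $\gamma_P$ vanish. For each other lift, the first nonzero coordinate is the one indexed by $S\setminus P$, and it equals $1$. So $\gamma_P=\widehat\gamma\le\beta$. The equality $\gamma'_{i-1}=\beta_{i-1}$ is clear if $J\subseteq P$. If $S\setminus P\subseteq J$, it holds because all lifts have the same image in $X_{i-1}$.

Suppose that $P$ is admissible. Then $J\subseteq P$, so $\gamma'_{i-1}=\beta_{i-1}$. Let $\sigma'$ be the divisor $\sigma_j$ at the stage just before the blow--up indexed by $P$. It is nonnegative on vertical curves. By (3.2) and (3.5), it has degree $-1$ on $\gamma_P$, hence on $\beta$, and degree $0$ on the other lifts. Therefore the lift in Lemma 3.2.1 is $\gamma_P$, and $\beta\ge\gamma_P$.

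\sect{4. Reconstruction from boundary classes}

{\bf 4.1. The basis $\mathcal B$.} For a moduli product we define a set $\mathcal B$ of boundary classes inductively. It is empty for a point. With any choices in 3.1, put
$$
\mathcal B(C)=\{\epsilon_0\}\cup\{\epsilon_K\,|\,K\in\mathcal J_r\}\cup\{\widehat\gamma\,|\,\gamma\in\mathcal B(B)\}.
$$
By (3.4) and induction, this is a basis of $N(C)$.

{\bf 4.2. Theorem.} {\it A quantum structure on a moduli product with $n_\gamma=1$ for all $\gamma\in\mathcal B$ is the Gromov--Witten structure. Consequently, the quantum structures with $n_\gamma\neq0$ for all $\gamma\in\mathcal B$ are precisely the rescalings of $A^{GW}$.}

{\bf Proof.} The second assertion follows from the first because $\mathcal B$ is a basis. We prove the first by induction on dimension.

Let $A$ be such a structure on $C$. By 1.5 it has no errors in $\mathcal B(C)$. Put $A^{(r)}=A$. Whenever 2.4 applies to $A^{(i)}$, denote the resulting structure on $X_{i-1}$ by $A^{(i-1)}$, and the other one by $A^{[i]}$. Thus $A^{[i]}$ is a structure on $D_{J_i}$ for $i\geq1$, and on $B$ for $i=0$.

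{\it Step I: there are no vertical errors.} Suppose that $\beta$ is the smallest one. Assume that $\beta_i$ is the smallest vertical error of $A^{(i)}$ and that $\beta_{i-1}\neq0$. Multiples of the fiber class $e$ are smaller than $\beta_i$, so 2.4 applies. The center contains no vertical curves. By Proposition 2.5 (i), $\beta_{i-1}$ is therefore the smallest vertical error of $A^{(i-1)}$.

By descending induction, 1.4 and 3.2.2, all nonzero $\beta_i$ are flexible. Proposition 3.3 gives $\beta\in\mathcal B(C)$, a contradiction. It follows that all $A^{(i)}$ and $A^{[i]}$ are defined, and no $A^{(i)}$ has vertical errors.

{\it Step II: if $A$ has errors over a boundary class $\gamma$ of $B$, then the smallest one is $\widehat\gamma$, and $A^{(0)}$ has an error.} Let $\beta$ be the smallest one. Notice that a proper summand of a class over $\gamma$ is either vertical or a smaller class over $\gamma$. We show by descending induction that $\beta_i$ is the smallest error of $A^{(i)}$ over $\gamma$.

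Assume this for some $i\ge1$. By Proposition 2.5 (i), $A^{(i-1)}$ has no errors over $\gamma$ smaller than $\beta_{i-1}$. Suppose that $\beta_{i-1}$ is not an error either. Then $A^{[i]}$ has an error over $\beta_{i-1}$, and Lemma 3.6 gives $s(\beta_i)\ge0$.

Consider the operator $\Delta=\sum_{k\ge0}q^{\beta_i+ke}\delta_k$ of Proposition 2.5. A divisor of $B$ orthogonal to $\gamma$ is orthogonal to all summands of $\beta_i+ke$, so by (1.3) it commutes with $\delta_k$. By (3.6), $\delta_k(\xi)$ has degree $\nu-s(\beta_i)-k$. Also $\delta_0(\xi)\ne0$, by 3.2.2. Lemma 3.4 now shows that $s(\beta_i)=0$, that $\delta_k(\xi)=0$ for $k\ge1$, and that $\xi\delta_0(\xi)\neq0$. This contradicts Proposition 2.5 (ii).

Thus $\beta_0$ is an error of $A^{(0)}$, and all $\beta_i$, $i\ge0$, are flexible. By Lemma 3.2.1, $\beta\ge\widehat\gamma$. If $\beta\ne\widehat\gamma$, the first stage at which they differ contradicts Proposition 3.5.

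{\it Step III: the base.} For $\gamma\in\mathcal B(B)$ we have $\widehat\gamma\in\mathcal B(C)$. By Step II, $A$ has no errors over such $\gamma$. By Proposition 2.5 (i), the two structures $A^{(-1)}$ and $A^{[0]}$ on $B$ have no errors in $\mathcal B(B)$. By the inductive hypothesis they have no errors at all. Proposition 2.5 (i), with induction on $\bar\beta$, shows that $A^{(0)}$ has no errors.

{\it Step IV: the centers.} By Step II again, $A$ has no errors over any boundary class of $B$. Boundary classes of $D_{J_i}$ map to boundary classes of $B$, so none of them is an error of $A^{[i]}$. By the inductive hypothesis, $A^{[i]}$ has no errors. Ascending the tower with Proposition 2.5 (i), we find that $A^{(1)},\dots,A^{(r)}=A$ have no errors. This completes the proof.

{\bf 4.3. Corollary.} {\it Let $W=\M_{0,S}$. Consider a system of maps
$$
I_{g,\Sigma,\beta}:\ H(W)^{\otimes\Sigma}\to H^*(\M_{g,\Sigma}),\qquad\beta\in NE(W),
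$$
given for $g=0$ or for all $g$, and satisfying the axioms of [KoMa], sec.~2. If its three--point genus zero invariants in the $\rho$ classes of $\mathcal B$ are the geometric ones, then it is the Gromov--Witten system of $W$. This fails for every set of fewer than $\rho$ classes.}

{\bf Proof.} By the grading, unit, divisor and splitting axioms, the small quantum multiplication by divisors defined by the system is a quantum structure. It equals $A^{GW}$ by Theorem 4.2. Since $H(W)$ is generated by divisors, the First Reconstruction Theorem ([KoMa], Theorem 3.1) says that it determines all genus zero classes. On $W^\Sigma\times\M_{0,\Sigma}$, homological and rational equivalence coincide, so the Chow correspondences (0.1) are determined.

The big quantum cohomology of $W$ is generically semisimple, by [Ir2], Corollary 1.2, and induction along Keel's tower. A homogeneous semisimple cohomological field theory with flat unit is determined by its genus zero part ([Tel], Theorem 1). This gives the statement for all $g$.

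Finally, for any set of fewer than $\rho$ classes there is a nontrivial character of $N(W)$ which is trivial on it. Rescaling by this character preserves the axioms and changes some $n_\gamma$.

\sect{5. A closed formula for all curve classes}

{\bf 5.1. Preparation: combinatorics.} Write $S=\{0\}\sqcup S'$ with $|S'|\ge3$. Let $\mathcal E$ be the set of two--element subsets of $S'$, called {\it pairs}. A {\it cluster} is a proper subset of $S'$ with at least two elements. Clusters $J$ index the boundary divisors $D_J$ of $W=\M_{0,S}$.

We identify a trivalent $S$--labeled tree, rooted at $0$, with the family $\mathcal T$ of the sets of labels below its vertices. For $J\in\mathcal T\setminus\{S'\}$, let $J^+$ be its parent. A {\it marked tree} $p=(\mathcal T,b)$ is such a tree with a choice, for each $J\in\mathcal T$, of a pair $b(J)$ meeting both children of $J$. These {\it marked pairs} form a spanning tree on the vertex set $S'$. For a pair $a$, put $\bar a=b(J)$, where $J$ is the smallest member of $\mathcal T$ containing $a$.

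Introduce variables $\lambda_a$, $a\in\mathcal E$. Let the index $\varrho$ run over the disjoint union of the set of clusters and the set of pairs. Put
$$
u_J(p)=\lambda_{b(J^+)}-\lambda_{b(J)}\quad (J\in\mathcal T),\qquad u_J(p)=0\quad (J\notin\mathcal T),\qquad u_a(p)=\lambda_a-\lambda_{\bar a},
$$
$$
\mathsf t(p)=\prod_{u_\varrho(p)\neq0}u_\varrho(p),\qquad \mathsf q(p)=\prod_{a\ne\bar a}\lambda_a .
$$
For a monomial $\gamma$ in boundary divisors, let $\gamma(p)$ be the result of substituting $u_J(p)$ for $D_J$.

There are two kinds of {\it moves} $p\to p'$.

{\it Exchange}, of weight $u_a(p)$. For an unmarked pair $a$, mark $a$ instead of $\bar a$.

{\it Rotation}, of weight $u_J(p)$. Let $J\in\mathcal T\setminus\{S'\}$ have children $K,K'$ and sibling $K''$, where $b(J^+)$ meets $K'$. Replace $J$ by $K'\cup K''$. Mark this set by $b(J^+)$, and mark $J^+$ by $b(J)$.

{\bf 5.2. Proposition.} {\it The variety $W$ is the zero scheme of a regular section of a globally generated equivariant bundle $Q$ on a smooth projective toric variety $\mathcal X$, with the following properties.

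(i) Fixed points of $\mathcal X$ are the marked trees. Invariant curves are the moves, and their tangent weights are the weights of the moves.

(ii) Invariant divisors are indexed by $\varrho$ and have weights $u_\varrho(p)$ at $p$. The divisor of a cluster $J$ restricts to $D_J$, and the divisor of a pair does not meet $W$.

(iii) The weights of $Q$ at $p$ are the $\lambda_a$ with $a$ unmarked.}

{\bf Proof.} For generic $v\in\mathbf R^{\mathcal E}$, run Kruskal's algorithm. Starting from the partition of $S'$ into points, go through the pairs in order of decreasing $v_a$. Whenever a pair joins two different parts, merge them and mark the pair. The result is $p$ exactly when
$$
v_{b(J)}>v_{b(J^+)}\quad(J\in\mathcal T\setminus\{S'\}),\qquad v_{\bar a}>v_a\quad (a\ne\bar a).
$$
These differences form a basis of the lattice dual to $\mathbf Z^{\mathcal E}/\mathbf Z(1,\dots,1)$. The dual basis consists of the vectors $\sum_{a\subset J}\mathbf e_a$ and $-\mathbf e_a$. So $\mathbf R^{\mathcal E}/\mathbf R$ is divided into unimodular cones.

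Interchanging two consecutive pairs $a,a'$ in the order leaves $p$ unchanged or performs a move. Fix $c>|S'|^2$ and consider the function $c\sum_Jv_{b(J)}-\sum_av_{\bar a}$. Near the wall of an exchange between parts $K,K'$, it is linear plus $(c-|K||K'|)\max(v_a,v_{a'})$. Near the wall of a rotation, it is linear plus $-|K||K''|\min(v_a,v_{a'})$. Hence it is convex, and our cones are its domains of linearity. They form the fan of a smooth projective variety $\mathcal X$, with torus $(\C^*)^{\mathcal E}/\C^*$. The coordinates in the chart of $p$ are
$$
w_J=x_{b(J)}/x_{b(J^+)},\qquad y_a=x_{\bar a}/x_a .
$$

Orient the pairs, and let $V\subset\C^{\mathcal E}$ be the space of vectors of differences $(z_i-z_j)$. The subspace $x^{-1}V$ is given by the equations $\eta_a=\sum\pm(x_{a'}/x_a)\eta_{a'}$. Here $a$ is unmarked, and $a'$ runs over the marked pairs on the path joining the ends of $a$. Each $x_{a'}/x_a$ is $y_a$ times a monomial in $w$. Thus $x^{-1}V$ extends to a subbundle of $\mathcal O_{\mathcal X}^{\mathcal E}$. Let $Q$ be the quotient.

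The group $(\C^*)^{\mathcal E}$ acts on $\mathcal O^{\mathcal E}$ by the inverses of the coordinate characters. Denoting these weights by $\lambda_a$, we get all the weights stated.

In the chart of $p$, the section $(1,\dots,1)$ of $Q$ has components $1-y_ag_a(w)$, with polynomials $g_a$ such that $g_a(0)=\pm1$. Its zero scheme is the graph $y_a=1/g_a(w)$. It is smooth of the expected dimension, transversal to the divisors $w_J=0$, and disjoint from $y_a=0$. Its intersection with the torus is dense in it and equals $M_{0,S}\subset\PP(V)$.

The zero scheme is therefore the closure of $M_{0,S}$ in the open toric subvariety whose cones correspond to nested families of clusters. This closure is $\M_{0,S}$, and the toric divisors cut out its boundary divisors ([Tev]; [GiMac], sec.~5).

{\bf 5.3. Decorated trees.} A {\it decorated tree} $\Gamma$ is a finite tree with the following data: a marked tree $p_v$ at each vertex, such that adjacent ones differ by a move; an integer $d_\ell\ge1$ for each edge $\ell$; and a vertex $v(j)$ for each $j\in\Sigma$.

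For a flag $F$ at $v$ on $\ell$, let $\omega_F$ be the weight of the move leaving $p_v$ along $\ell$, divided by $d_\ell$. Orient $\ell$ as $p\to p'$, let $\omega$ belong to its initial flag, and put $n_\varrho(\ell)=(u_\varrho(p)-u_\varrho(p'))/\omega\in\mathbf Z$. We say that $\Gamma$ has {\it class} $\beta$ if
$$
\sum_\ell n_J(\ell)=D_J\beta\ \text{ for all clusters }J,\qquad \sum_\ell n_a(\ell)=0\ \text{ for all pairs }a .
$$
There are finitely many such $\Gamma$, because $\mathcal X$ is projective.

Put $[u]_m=\prod_{k=0}^m(u-k\omega)$ for $m\ge0$, and $[u]_m=\prod_{k=m+1}^{-1}(u-k\omega)^{-1}$ for $m<0$, omitting factors which vanish identically. The {\it edge factor} is
$$
\mathsf w(\ell)=\frac{\mathsf q(p)\,\mathsf c(\ell)}{d_\ell\prod_\varrho\,[u_\varrho(p)]_{n_\varrho(\ell)}} .
$$
Here $\mathsf c(\ell)=1$ for a rotation, and $\mathsf c(\ell)=\prod_{k=1}^{d_\ell}(\lambda_a-k\omega)$ for the exchange marking $a$.

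Let $\operatorname{val}(v)$ be the number of edges at $v$, and $F(v)$ the set of flags and labels at $v$. If $|F(v)|\ge3$, put $\mathsf p(v)=\prod_F(\omega_F-\psi_F)^{-1}$, a class on $\M_{0,F(v)}$, with the product taken over the flags. Otherwise interpret $\M_{0,F(v)}$ as a point. In that case $\mathsf p(v)$ is $\omega_F$ for a single flag, $1$ for a flag and a label, and $(\omega_F+\omega_{F'})^{-1}$ for two flags.

Finally, let $st_\Gamma:\prod_v\M_{0,F(v)}\to\M_{0,\Sigma}$ glue the curves along $\Gamma$ and stabilize. It is a composition of forgetful and gluing morphisms.

{\bf 5.4. Theorem.} {\it For every $\beta\in NE(W)$, $|\Sigma|\ge3$, and monomials $\gamma_j$ in boundary divisors, the correspondence $I_{0,\Sigma}(W,\beta)$ sends $\otimes_j\gamma_j$ to the value at $\lambda=0$ of
$$
\sum_{\Gamma\text{ of class }\beta}\frac{\prod_\ell\mathsf w(\ell)}{|\operatorname{Aut}\Gamma|}\ \prod_v\Big(\frac{\mathsf t(p_v)}{\mathsf q(p_v)}\Big)^{\operatorname{val}(v)-1}\ \prod_{j\in\Sigma}\gamma_j(p_{v(j)})\ \ st_{\Gamma*}\Big(\prod_v\mathsf p(v)\Big).
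\eqno(5.1)
$$
This sum is a polynomial in $\lambda$ with coefficients in $A^*(\M_{0,\Sigma})_{\mathbf Q}$.}

Such monomials span $H(W)$, so (5.1) determines the correspondence.

{\bf Proof.} By Proposition 5.2 (ii), $N(W)$ injects into $N(\mathcal X)$. Since $Q$ is globally generated, the spaces $H^0(f^*Q)$ form a vector bundle $\mathbf Q_\beta$ on $\M_{0,\Sigma}(\mathcal X,\beta)$. By the functoriality theorem of [KKP], the direct image of the virtual class of $\M_{0,\Sigma}(W,\beta)$ is
$$
c_{top}(\mathbf Q_\beta)\cap[\M_{0,\Sigma}(\mathcal X,\beta)]^{virt}.
$$
Lift each $\gamma_j$ to the same monomial in invariant divisors, multiply, and take the equivariant direct image in $\M_{0,\Sigma}$. We get a polynomial in $\lambda$ whose constant term is the required class.

We compute it by virtual localization ([Ko], [GrPa]; for toric targets see [Liu]). The fixed loci are indexed by the decorated trees of class $\beta$, since $n_\varrho(\ell)$ is the degree of the divisor $\varrho$ on the component $\ell$. Each is covered by $\prod_v\M_{0,F(v)}$ with degree $|\operatorname{Aut}\Gamma|\prod d_\ell$.

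Consider the inverse Euler class of the virtual normal bundle. A vertex contributes $\mathsf t(p_v)^{\operatorname{val}(v)-1}\mathsf p(v)$. By the Euler sequence of $\mathcal X$, an edge contributes $\prod_\varrho[u_\varrho(p)]_{n_\varrho(\ell)}^{-1}$.

Now consider $c_{top}(\mathbf Q_\beta)$. By the normalization sequence, a vertex contributes $\mathsf q(p_v)^{1-\operatorname{val}(v)}$. The weights of $Q$ are unchanged by a rotation, while an exchange replaces $\lambda_a$ by $\lambda_{\bar a}$. So an edge contributes $\mathsf q(p)\mathsf c(\ell)$. Multiplying these factors gives (5.1).

\sect{6. Examples and remarks}

{\bf 6.1. Example: $\M_{0,4}$.} Here $\mathcal X$ is the del Pezzo surface of degree six, and $W$ is the preimage of a line. The proof of Theorem 5.4 also computes the number of curves of class $[W]$, if we take $\Sigma=\emptyset$ and map to a point. There are three decorated trees, each a chain rotation--exchange--rotation. Numbering the pairs $1,2,3$, we get
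$$
\sum_{\text{cyclic}}\frac{\lambda_2\lambda_3}{(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)}=1 .
$$

{\bf 6.2. Examples: $n=5,6,7$.} The surface $\M_{0,5}$ is the blow--up of $\PP^1\times\PP^1$ at three points. Let $f,f'$ be the rulings and $e_1,e_2,e_3$ the exceptional classes. Then
$$
\mathcal B=\{f-e_1,\ e_1,\ e_2,\ e_3,\ f'-e_1\}
$$
consists of five of the ten lines. For $n=6$, $\mathcal B$ contains $16$ of the $65$ boundary classes. These determine, in particular, the invariants in the infinitely many classes with $c_1\beta=0$. For $n=7$, $\mathcal B$ contains $42$ of the $350$ boundary classes.

{\bf 6.3. Scope of the results.} The closed formula and the Chow--theoretic statements concern genus zero, as does [MaSm]. In positive genus we prove only the uniqueness in cohomology of Corollary 4.3. The individual terms of (5.1) have poles in $\lambda$, and we have not found a formula free of these cancellations.

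\sect{References}

[Beh] K.~Behrend. {\it The product formula for Gromov--Witten invariants.} J. Algebraic Geom., 8 (1999), 529--541.

[BEST] A.~Berget, C.~Eur, H.~Spink, D.~Tseng. {\it Tautological classes of matroids.} Invent. Math., 233 (2023), 951--1039.

[CoGi] T.~Coates, A.~Givental. {\it Quantum Riemann--Roch, Lefschetz and Serre.} Ann. of Math., 165 (2007), 15--53.

[F] {\it The F--conjecture is false.} Preprint arXiv:2612.44920.

[Fo] C.~Fontanari. {\it Quantum cohomology of moduli spaces of genus zero stable curves.} arXiv:math/0701839.

[Ga] A.~Gathmann. {\it Gromov--Witten invariants of blow--ups.} J. Algebraic Geom., 10 (2001), 399--432.

[GiMac] A.~Gibney, D.~Maclagan. {\it Equations for Chow and Hilbert quotients.} arXiv:0707.1801.

[Giv] A.~Givental. {\it Explicit reconstruction in quantum cohomology and K--theory.} Ann. Fac. Sci. Toulouse Math., 25 (2016), 419--432.

[GoPa] L.~G\"ottsche, R.~Pandharipande. {\it The quantum cohomology of blow--ups of $\PP^2$ and enumerative geometry.} J. Differential Geom., 48 (1998), 61--90.

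[GrPa] T.~Graber, R.~Pandharipande. {\it Localization of virtual classes.} Invent. Math., 135 (1999), 487--518.

[HYZZ] T.~Hinault, T.~Y.~Yu, C.~Zhang, S.~Zhang. {\it Decomposition and framing of F--bundles and applications to quantum cohomology.} arXiv:2411.02266.

[Ir1] H.~Iritani. {\it Quantum D--modules and generalized mirror transformations.} Topology, 47 (2008), 225--276.

[Ir2] H.~Iritani. {\it Quantum cohomology of blowups.} arXiv:2307.13555.

[Kap] M.~Kapranov. {\it Chow quotients of Grassmannians I.} Adv. Soviet Math., 16, Part 2 (1993), 29--110.

[Ke] S.~Keel. {\it Intersection theory of moduli space of stable $n$--pointed curves of genus zero.} Trans. AMS, 330 (1992), 545--574.

[KKP] B.~Kim, A.~Kresch, T.~Pantev. {\it Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee.} J. Pure Appl. Algebra, 179 (2003), 127--136.

[Ko] M.~Kontsevich. {\it Enumeration of rational curves via torus actions.} In: The moduli space of curves, Progr. Math., 129, Birkh\"auser, 1995, 335--368.

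[KoMa] M.~Kontsevich, Yu.~Manin. {\it Gromov--Witten classes, quantum cohomology, and enumerative geometry.} Comm. Math. Phys., 164 (1994), 525--562.

[Liu] C.--C.~M.~Liu. {\it Localization in Gromov--Witten theory and orbifold Gromov--Witten theory.} In: Handbook of Moduli, vol.~II, International Press, 2013.

[MaSm] Yu.~Manin, M.~Smirnov. {\it Towards motivic quantum cohomology of $\M_{0,S}$.} Preprint, arXiv, July 2011.

[RaUs] D.~Ranganathan, J.~Usatine. {\it Gromov--Witten theory and invariants of matroids.} arXiv:2108.08806.

[Tel] C.~Teleman. {\it The structure of 2D semi--simple field theories.} Invent. Math., 188 (2012), 525--588.

[Tev] J.~Tevelev. {\it Compactifications of subvarieties of tori.} Amer. J. Math., 129 (2007), 1087--1104.

\end{document}
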